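\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\kR}{k_{\mathbb R}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\OO}{\mathbf O}
\newcommand{\bC}{\mathbf C}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Real-valued characters: the optimal bound]{The optimal bound for the nonsolvable part of a finite group in terms of its real-valued characters}
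\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung, Schaeffer Fry, Tong-Viet and Vinroot showed that if a finite group $G$ has at most $k$ real-valued irreducible characters, then the index of its solvable radical is at most some number $f(k)$. We determine the best possible $f(k)$ for all large $k$: it is the order of the largest alternating group with at most $k$ such characters. In particular, $\log f(k)\sim 3\pi^{-2}(\log k)^2\log\log k$. We also show that a bound of the same shape holds for the index of a normal solvable subgroup of $2$-length at most one, and we improve the general lower bound for the number of conjugacy classes of a finite group.
\end{abstract}

\maketitle

\section{Introduction}

The number $\kR(G)$ of real-valued irreducible characters of a finite group $G$, which is also the number of its real conjugacy classes, does not control $|G|$, since it equals $1$ for all groups of odd order. Iwasaki \cite{Iwa} asked what it does say about the structure of $G$, and treated the case $\kR(G)=2$. Moret\'o and Navarro \cite{MN} dealt with $\kR(G)\le3$, and Tong-Viet \cite{TV} with the nonsolvable groups having $\kR(G)=4$.

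For arbitrary values of $\kR(G)$, the main result is that of Hung, Schaeffer Fry, Tong-Viet and Vinroot \cite[Theorem B]{HSTV}. Writing $\Sol(G)$ for the solvable radical, it says that
\[
f(k):=\sup\{|G/\Sol(G)| : \kR(G)\le k\}
\]
is finite. No estimate for $f$ is given there. Estimates are known if one instead bounds the number $k(G)$ of all conjugacy classes. Improving on Pyber \cite{Py}, Baumeister, Mar\'oti and Tong-Viet \cite[Theorem 2.1]{BMT} proved that $\log|G/\Sol(G)|=O_\epsilon((\log k(G))^{3+\epsilon})$ for every $\epsilon>0$.

Our main result, proved in Section \ref{ProofA}, solves both extremal problems exactly for large $k$. All logarithms are natural.

\begin{thmalph}\label{thmA}
There is a constant $k_0$ with the following property. Let $k\ge k_0$, and let $n$ be the largest integer with $\kR(\Al_n)\le k$. If $G$ is a finite group with $\kR(G)\le k$, then
\[
|G/\Sol(G)|\le n!/2,
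\]
with equality only if $G/\Sol(G)\cong\Al_n$. Thus $f(k)=n!/2$, and
\[
\log f(k)\sim\frac{3}{\pi^2}(\log k)^2\log\log k\qquad(k\to\infty).
\]
The same holds if all conjugacy classes are counted in place of the real ones.
\end{thmalph}

We have not computed $k_0$. Some restriction on $k$ is necessary, as \cite[Theorem A]{HSTV} shows that $f(5)$ is attained by ${}^2\mathrm B_2(8)\cdot3$ and not by $\Al_5$.

Theorem \ref{thmA} says nothing about $\Sol(G)$ itself. The next result, proved in Section \ref{ProofB}, replaces $\Sol(G)$ by $\OO_{2',2,2'}(G)$, the largest normal solvable subgroup of $2$-length at most one.

\begin{thmalph}\label{thmB}
There is a constant $C$ such that the following hold for every finite group $G$.
\begin{enumerate}[$(1)$]
\item If $G$ is solvable, then $|G:\OO_{2',2,2'}(G)|\le \kR(G)^C$.
\item If $\kR(G)\le k$ and $k\ge3$, then $\log|G:\OO_{2',2,2'}(G)|\le C(\log k)^2\log\log k$.
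\end{enumerate}
\end{thmalph}

The groups $(\Sy_4)^m$ and $\Al_n$ show that both bounds are sharp up to the value of $C$, which we do not determine. One cannot use $\OO_{2',2}(G)$ or $\OO_{2,2'}(G)$ instead, because $\mathrm{AGL}_1(q)$ has two real classes for $q$ even and three for $q$ odd.

Brauer's Problem 3 asks for good lower bounds on $k(G)$ in terms of $|G|$. After work of Pyber \cite{Py} and Keller \cite{Ke}, the best general bound known to us is $\delta_\epsilon\log|G|/(\log\log|G|)^{3+\epsilon}$, from \cite[Theorem 1.1]{BMT}. Combined with the argument of Pyber and Keller, Theorem \ref{thmA} improves it.

\begin{coralph}\label{corC}
There is a constant $\delta>0$ such that every finite group $G$ of order at least $16$ satisfies
\[
k(G)\ge\frac{\delta\log|G|}{(\log\log|G|)^2\,\log\log\log|G|}.
\]
\end{coralph}

Our proofs depend on the classification of finite simple groups. As in \cite{Py,BMT}, we begin by counting classes inside the socle, using a theorem of Babai and Pyber. This count misses most of the classes when a large alternating group permutes the simple factors of the socle. We show that in that case a section of $G$ contains a wreath product $X\wr\Al_t$, whose real classes are too numerous for $G$ to be extremal.

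\section{Real classes of simple groups}\label{Simple}

All groups are finite, and all implied constants are absolute. For a group $X$, let $c(X)$ be the number of $\Aut(X)$-orbits on the real elements of $X$. A \emph{set-orbit} of a permutation group is an orbit on the subsets of its domain.

\subsection{Preliminaries}

We use two results on permutation groups.

\begin{theorem}[{Babai--Pyber \cite[Theorem 1]{BP}}]\label{BP}
Let $\tau\ge5$. If a permutation group of degree $m$ has $s$ set-orbits and no composition factor $\Al_t$ with $t>\tau$, then $m=O(\tau\log s)$.
\end{theorem}

\begin{theorem}[{Mar\'oti \cite[Corollary 1.1]{Ma}}]\label{Mar}
A primitive group of degree $d$ not containing $\Al_d$ has order less than $50d^{\sqrt d}$.
\end{theorem}

\begin{lemma}\label{basic}
Let $N\trianglelefteq G$ and $H\le G$.
\begin{enumerate}[$(1)$]
\item $\kR(G/N)\le\kR(G)$ and $c(N)\le\kR(G)$.
\item $\kR(H)\le|G:H|\,\kR(G)$ and $k(H)\le|G:H|\,k(G)$.
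\item If $N$ is a direct product of nonabelian simple groups, then $G$ has at most $\kR(G)$ set-orbits on the simple factors of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For $x\in H$ we have $|x^H|\ge|x^G|/|G:H|$, so a class of $G$ contains at most $|G:H|$ classes of $H$. This gives (2). For (3), note that every set of factors is the support of an element of order at most $2$.
\end{proof}

\subsection{Alternating groups}

Let $p(n)$ be the number of partitions of $n$, and put $a=\pi\sqrt{2/3}$. The Hardy--Ramanujan formula \cite[(5.1.2)]{An} states that
\begin{equation}\label{HR}
p(n)\sim\frac{\exp(a\sqrt n)}{4\sqrt3\,n}.
\end{equation}
The number $s(n)$ of self-conjugate partitions is at most the number of partitions into distinct parts, which is $\exp((1+o(1))a\sqrt{n/2})$. Hence $s(n)=o(p(n))$.

The other partitions give $(p(n)-s(n))/2$ irreducible characters of $\Al_n$ that extend to rational-valued characters of $\Sy_n$, and $\Al_n$ has $2s(n)$ further irreducible characters. Since $\Aut(\Al_n)=\Sy_n$ for $n>6$, we obtain
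\begin{equation}\label{alt}
\kR(\Al_n)\sim k(\Al_n)\sim p(n)/2,\qquad \log c(\Al_n)\sim a\sqrt n.
\end{equation}

\subsection{Other simple groups and their products}

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group. Then $c(S)\ge4$ and $\log|\Aut(S)|=O((\log c(S))^3)$. If $S$ is not alternating, then
\[
\log|\Aut(S)|=O((\log c(S))^2).
\]
\end{lemma}

\begin{proof}
The real elements of $S$ have at least four different orders, by \cite[Theorem B]{TV} (see also the proof of \cite[Lemma 2.2]{HSTV}). So $c(S)\ge4$, and finitely many groups may be ignored. Alternating groups are covered by \eqref{alt}. Let $S$ be of Lie type over $\bbF_q$, where $q=\ell^\nu$ with $\ell$ prime. For the description of $\Aut(S)$, see \cite[\S2.5]{GLS} and \cite[Theorem 2.1.4]{KL}.

\smallskip
\textbf{Case 1}: $S$ is exceptional, or classical of dimension at most $8$. Then $\log|\Aut(S)|=O(\log q)$. The group $S$ contains $\SL_2(q)$ or $\PSL_2(q)$ or, if it is a Suzuki group, a dihedral group of order $2(q-1)$. So $S$ has a cyclic $\ell'$-subgroup $T$ of order at least $(q-1)/2$ whose elements are all real.

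Now $T$ lies in a maximal torus of the ambient algebraic group, and conjugate elements of this torus are conjugate under the Weyl group $W$, which has bounded order. The inner-diagonal automorphisms have index at most $6\nu$ in $\Aut(S)$. Thus an $\Aut(S)$-orbit contains at most $6\nu|W|$ elements of $T$, and $\log c(S)\ge(1-o(1))\log q$.

\smallskip
\textbf{Case 2}: $S=\widehat S/Z$, where $\widehat S$ is a quasisimple classical group of dimension $d\ge9$ and $Z$ is its group of scalars. Put $j=\lfloor(d-2)/4\rfloor$, so that $|Z|\le d\le9j$ and $\log|\Aut(S)|=O((j\log q)^2)$. Outside the linear case, the Witt index is at least $2j$. Hence in all cases a Levi subgroup gives an embedding $\SL_2(q^j)\le\SL_{2j}(q)\le\widehat S$.

For $\lambda\in\bbF_{q^j}^\times$, the element $h(\lambda)=\diag(\lambda,\lambda^{-1})$ is real in $\SL_2(q^j)$. Its eigenvalues on the natural module of $\widehat S$ are the $\lambda^{\pm q^i}$ and $1$. The group $\Aut(S)$ is generated by automorphisms induced by semilinear maps and, in the linear case, inverse transposition. So if $h(\mu)Z$ and $h(\lambda)Z$ are $\Aut(S)$-conjugate, then $\mu=z$ or $\mu=z\lambda^{\pm\ell^i}$ for some $z\in Z$ and $0\le i<j\nu$. Therefore
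\[
c(S)\ge\frac{q^j-1}{9j(2j\nu+1)},
\]
and $\log c(S)\ge(1-o(1))j\log q$ as $|S|\to\infty$.
\end{proof}

\begin{lemma}\label{product}
If $X\ne1$ is a direct product of nonabelian simple groups, then $c(X)\ge4$ and $\log|\Aut(X)|=O(\sqrt{c(X)})$.
\end{lemma}

\begin{proof}
Write $X=S_1\times\dots\times S_r$ and $c=c(X)$. For each isomorphism type of factor, label four automorphism orbits of real elements by $1,2,3,4$. The number of coordinates of an element of $X$ with a given label is $\Aut(X)$-invariant, so $c\ge\binom{r+3}{3}$. Also $c\ge c(S_i)$ for every $i$. As $|\Aut(X)|\le r!\prod_i|\Aut(S_i)|$, Lemma \ref{simple} gives $\log|\Aut(X)|=O(c^{1/3}(\log c)^3)$.
\end{proof}

\section{Real classes in subgroups of wreath products}\label{Wreath}

The first lemma is a variant of the splitting theorem for giant actions of Babai, Luks and Seress \cite{BLS}. We include a proof.

\begin{lemma}\label{split}
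Let $H\le B\wr\Sy_t$, and assume that the image of $H$ in $\Sy_t$ contains $\Al_t$. If some odd prime $\ell\le t/2$ does not divide $|B|$, then a conjugate of $H$ by an element of $B^t$ contains the subgroup $\Al_t$ of the top group.
\end{lemma}

\begin{proof}
Let $B\wr\Sy_t$ act faithfully on $B\times\{1,\dots,t\}$, with blocks $\Delta_i=B\times\{i\}$. Every $\ell$-cycle $\sigma$ lifts to an $\ell$-element of $H$. As $\ell\nmid|B|$, such a lift fixes $\Delta_i$ pointwise whenever $\sigma$ fixes $i$.

Let $g,h$ be such lifts of two $\ell$-cycles whose supports share exactly one point, and let $\Delta$ be the corresponding block. Let $\tau$ be the involution that interchanges $x$ and $x^h$ for each $x\in\Delta$. Since $\tau$ and $h$ agree on the support of $g$, we have $g^h=g^\tau$. So $[g,h]=\tau^g\tau$ is a product of disjoint $3$-cycles on the sets $\{x,x^g,x^h\}$, $x\in\Delta$. Conjugating in $H$, we find $z_3\in H$ of order $3$ that maps to $(1\,2\,3)$ and has support $\Delta_1\cup\Delta_2\cup\Delta_3$.

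For $j\ge4$, let $z_j$ be the conjugate of $z_3$ by a lift, as above, of an $\ell$-cycle that fixes $1$ and $2$ and sends $3$ to $j$. Then $z_j$ maps to $(1\,2\,j)$, has support $\Delta_1\cup\Delta_2\cup\Delta_j$, and agrees with $z_3$ on $\Delta_1$. After conjugating by an element of $B^t$, we may therefore assume that $z_j$ sends $(b,1)$ to $(b,2)$ and $(b,2)$ to $(b,j)$ for all $b\in B$ and $j\ge3$. As $z_j^3=1$, it is the element $(1\,2\,j)$ of the top group. These elements generate $\Al_t$.
\end{proof}

\begin{proposition}\label{wreath}
Let $X\neq1$ be a direct product of nonabelian simple groups, and let $X^t\le H\le\Aut(X)\wr\Sy_t$. Assume that the image of $H$ in $\Sy_t$ contains $\Al_t$ and that some odd prime $\ell\le t/2$ does not divide $|\Aut(X)|$. Then
\[
\kR(H)\ge\tfrac12\,p\bigl(\lfloor(t-4)/j\rfloor\bigr)^j\qquad\text{for }1\le j\le c(X).
\]
\end{proposition}

\begin{proof}
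By Lemma \ref{split} we may assume that $X\wr\Al_t\le H$. Recall that two elements of a wreath product $B\wr\Sy_t$ are conjugate if and only if they have the same type, that is, the same multiset of pairs (length of a cycle, $B$-class of its cycle product) \cite[4.2.8]{JK}.

Choose real elements $x_1,\dots,x_j$ of $X$ in distinct $\Aut(X)$-orbits. Given partitions $\lambda^1,\dots,\lambda^j$ of $\lfloor(t-4)/j\rfloor$, we build $g\in X\wr\Al_t$ as follows. For each part of $\lambda^i$, take a cycle of that length with cycle product $x_i$. At least four points remain. On these, let $g$ have trivial coordinates and act either trivially or as a transposition, whichever makes the permutation even.

The elements $g$ and $g^{-1}$ have the same type in $X\wr\Sy_t$, and $g$ commutes with a transposition of two of the remaining points. So $g$ is real in $X\wr\Al_t$. The type of $g$ in $\Aut(X)\wr\Sy_t$ leaves at most two possibilities for $(\lambda^1,\dots,\lambda^j)$, and the bound follows.
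\end{proof}

\section{Large composition factors}\label{Large}

In this section $G$ is a group with $\kR(G)\le k$, where $k$ is large, and $L=\log k$. Asymptotic notation refers to $k\to\infty$ and is uniform in $G$.

Call a nonabelian simple group $S$ \emph{large} if $\log c(S)\ge(\log L)^2$. If $S$ is not large, then $\log|\Aut(S)|\le L^{o(1)}$ by Lemma \ref{simple}. By \eqref{alt}, $\Al_t$ is large when $t>(\log L)^5$, and every large $\Al_t$ has $\log c(\Al_t)=(1+o(1))a\sqrt t$.

\subsection{First estimates}

\begin{lemma}\label{first}
Every alternating composition factor of $G$ has degree $O(L^2)$. If $S_1\times\dots\times S_m\trianglelefteq G$ with each $S_i$ nonabelian simple, then
\[
\sum_{S_i\text{ large}}\log c(S_i)\le(1+o(1))L.
\]
In particular, at most $L$ of the $S_i$ are large.
\end{lemma}

\begin{proof}
If $\Al_t$ is a composition factor, then some power $(\Al_t)^j$ is normal in a quotient of $G$. So $c(\Al_t)\le c((\Al_t)^j)\le k$, and $t=O(L^2)$. Lemma \ref{basic}(3) and Theorem \ref{BP} now give $m=O(L^3)$. The product $M$ of the $u$ large factors is normal in $G$, so
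\[
k\ge c(M)\ge\frac1{u!}\prod_{S_i\text{ large}}c(S_i)\ge\prod_{S_i\text{ large}}\frac{c(S_i)}m.
\]
Since $\log m=o(\log c(S_i))$ for large $S_i$, the result follows.
\end{proof}

\begin{lemma}\label{top}
Let $R$ be the largest normal subgroup of $G$ with no large alternating composition factor. Then the socle of $G/R$ has the form $\Al_{n_1}\times\dots\times\Al_{n_u}$, where
\[
a\sum_i\sqrt{n_i}\le(1+o(1))L\quad\text{and}\quad\log|G:R|\le\sum_i\log n_i!+L\log L.
\]
Counted with multiplicity, all composition factors $\Al_t$ of $G$ with $t>L$ occur in this socle.
\end{lemma}

\begin{proof}
Each minimal normal subgroup of $G/R$ is a power of a large alternating group. Lemma \ref{first}, applied to $G/R$, gives the first inequality and $u\le L$. The group $G/R$ acts faithfully on its socle, so its quotient by the socle is an extension of a group of order dividing $2^u$ by a subgroup of $\Sy_u$. This gives the other two assertions.
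\end{proof}

\begin{lemma}\label{degree}
Let $S_1\times\dots\times S_m\trianglelefteq G$ with each $S_i$ nonabelian simple, and let $P$ be the permutation group induced by $G$ on the $S_i$. If $\tau\ge5$ and $P$ has no composition factor $\Al_t$ with $t>\tau$, then $m\le L^{1+o(1)}\sqrt\tau$. In all cases, $m\le L^{2+o(1)}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{top} to the quotient $P$ of $G$. We have $\log n_i!\le n_i\log n_i=O(\sqrt\tau\sqrt{n_i}\log L)$, so the resulting subgroup $R$ satisfies $\log|P:R|=O(\sqrt\tau\,L\log L)$. By Lemma \ref{basic}(3), $R$ has at most $k|P:R|$ set-orbits, and its alternating composition factors have degree at most $(\log L)^5$. Theorem \ref{BP}, applied to $R$, gives the first bound. By Lemma \ref{first} we can always take $\tau=O(L^2)$.
\end{proof}

\subsection{Groups with trivial solvable radical}

The next proposition is the main step.

\begin{proposition}\label{key}
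Assume that $\Sol(G)=1$. Then there are integers $t_1,\dots,t_w\ge L^{3/2}$, where $w\ge0$, such that
\begin{enumerate}[$(1)$]
\item $a\sum_i\sqrt{t_i}\le(1+o(1))L$;
\item $\log|G|\le\sum_i\log t_i!+O(L^2)$;
\item for each $i$, either the socle of $G$ has a direct factor isomorphic to $\Al_{t_i}$, or $2a\sqrt{t_i}\le(1+o(1))L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the socle of $G$ and $\Omega$ the set of its simple factors. By Lemma \ref{degree}, $|\Omega|\le L^{2+o(1)}$.

On each $G$-orbit in $\Omega$, fix a maximal chain of $G$-invariant partitions, running from the singletons to the whole orbit. We call the parts of these partitions \emph{blocks}. The \emph{children} of a block $v$ with $|v|>1$ are the parts of the preceding partition that lie in $v$. The stabilizer $G_v$ induces a primitive group $H_v$ on them. Call $v$ \emph{giant} if it has $d\ge L^{3/2}$ children and $H_v\ge\Al_d$.

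A giant block properly containing another would have at least $L^3$ points. So the giant blocks are pairwise disjoint, and there are at most $L^{1/2+o(1)}$ of them. Let $\Omega_1$ be their union and $\Omega_0=\Omega\setminus\Omega_1$. Write $N=N_0\times N_1$ accordingly, and put $G_i=G/\bC_G(N_i)$. Since $\bC_G(N)=1$, we have $|G|\le|G_0||G_1|$.

\smallskip
\textbf{Step 1}: \emph{The order of $G_0$.} Suppose that the group induced on $\Omega_0$ has a composition factor $\Al_t$ with $t\ge L^{3/2}$. Then $\Al_t$ is a section of $H_v$ for some block $v\subseteq\Omega_0$. If $v$ has $d$ children, then $d\ge t$ and
\[
50d^{\sqrt d}\le\exp(L^{1+o(1)})<t!/2.
\]
By Theorem \ref{Mar}, $v$ is giant, a contradiction. So Lemma \ref{degree} gives $|\Omega_0|\le L^{7/4+o(1)}$.

We have $\log|G_0|\le\log|\Omega_0|!+\sum_{S\in\Omega_0}\log|\Aut(S)|$. The first term and the factors that are not large contribute at most $L^{7/4+o(1)}$. By Lemmas \ref{simple} and \ref{first}, the large non-alternating factors contribute $O(L^2)$. The large alternating factors of degree $t<L^{3/2}$ contribute at most $L^{3/4+o(1)}\sum\sqrt t\le L^{7/4+o(1)}$, again by Lemma \ref{first}. Let $e_1,\dots,e_b$ be the degrees of the remaining factors, all of which are alternating of degree at least $L^{3/2}$. Then
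\begin{equation}\label{G0}
\log|G_0|\le\sum_i\log e_i!+O(L^2).
\end{equation}

\smallskip
\textbf{Step 2}: \emph{A partition of $\Omega_1$.} Let $K$ be the kernel of the action of $G$ on the set of giant blocks. Then $N\le K$ and $\log|G:K|\le L^{1/2+o(1)}$. If $v$ is giant with $d$ children, then $K$ induces on them a normal subgroup of $H_v$ of index less than $d!/2$, hence $\Al_d$ or $\Sy_d$.

Consider the children of all giant blocks, and merge those that have the same stabilizer in $K$. This gives a $G$-invariant partition $\mathcal B$ of $\Omega_1$. Distinct children of one giant block have distinct stabilizers, so each part of $\mathcal B$ has the same stabilizer in $K$ as the children it contains. Thus, if $D_1,\dots,D_u$ are the $K$-orbits on $\mathcal B$ and $d_i=|D_i|$, then $d_i\ge L^{3/2}$ and $K$ induces $\Al_{d_i}$ or $\Sy_{d_i}$ on $D_i$.

The kernels $K_i$ of these actions are pairwise distinct. Indeed, for $d>6$ each of $\Al_d$ and $\Sy_d$ has a single class of subgroups of index $d$, so equal kernels would give two parts of $\mathcal B$ with the same stabilizer. Moreover, $K_i$ is the centralizer in $K$ of a chief factor $\Al_{d_i}$ above $N$. By the Jordan--H\"older theorem, these factors occupy $u$ different places in a chief series of $K/N$.

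Let $t_1,\dots,t_w$ be the list $e_1,\dots,e_b,d_1,\dots,d_u$. We have shown that the $\Al_{t_i}$ occur, with multiplicity, among the composition factors of $G$. So (1) follows from Lemma \ref{top}.

\smallskip
\textbf{Step 3}: \emph{The action on one orbit.} Fix $i$ and write $d=d_i$. For each part in $D_i$, form the product of the simple groups belonging to it. These $d$ products are permuted transitively by $K$, so they are all isomorphic to one group $X=X_i$. On their direct product, $K$ induces a group $H$ with $X^d\le H\le\Aut(X)\wr\Sy_d$, whose image in $\Sy_d$ contains $\Al_d$. By Lemma \ref{basic},
\[
\log\kR(H)\le L+\log|G:K|=(1+o(1))L.
\]

Each simple factor of $X$ occurs at least $d>L$ times in $N$, so it is not large, by Lemma \ref{first}. There are at most $|\Omega|/d\le L^{1/2+o(1)}$ such factors. Hence $\log|\Aut(X)|\le L^{1/2+o(1)}=o(d)$. By Chebyshev's lower bound for the product of the primes up to $d/2$, some odd prime $\ell\le d/2$ does not divide $|\Aut(X)|$. Proposition \ref{wreath} now gives
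\begin{equation}\label{mix}
j\log p\bigl(\lfloor(d-4)/j\rfloor\bigr)\le(1+o(1))L\qquad(1\le j\le c(X)).
\end{equation}
Taking $j=4$ and using \eqref{HR}, we get $2a\sqrt d\le(1+o(1))L$. This proves (3).

Next take $j=\min\{c(X),\lfloor d/4\rfloor\}$. Then $\lfloor(d-4)/j\rfloor\ge d/(2j)\ge2$. As $\sqrt x=O(\log p(x))$ for integers $x\ge2$, \eqref{mix} yields $jd=O(L^2)$. Since $d^2\ge L^3$, this forces $j=c(X)$. By Lemma \ref{product},
\begin{equation}\label{weight}
d_i\log|\Aut(X_i)|=O\bigl(d_i\sqrt{c(X_i)}\bigr)=O\bigl(L\sqrt{d_i}\bigr).
\end{equation}

\smallskip
\textbf{Step 4}: \emph{The order of $G_1$.} The image of $K$ in $G_1$ embeds in $\prod_i\Aut(X_i)\wr\Sy_{d_i}$. By \eqref{weight} and (1),
\[
\log|G_1|\le\log|G:K|+\sum_i\log d_i!+O\Bigl(L\sum_i\sqrt{d_i}\Bigr)=\sum_i\log d_i!+O(L^2).
\]
Together with \eqref{G0}, this proves (2).
\end{proof}

\begin{corollary}\label{order}
For every $k\ge3$ and every group $G$ with $\kR(G)\le k$, we have $\log|G/\Sol(G)|=O((\log k)^2\log\log k)$.
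\end{corollary}

\begin{proof}
For large $k$, apply Proposition \ref{key} to $G/\Sol(G)$ and note that $\sum t_i\le(\sum\sqrt{t_i})^2=O(L^2)$. For smaller $k$, use the bound obtained for one fixed large value.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{ProofA}

We first show that a group which does nearly as well as $\Al_n$ is itself alternating.

\begin{proposition}\label{stable}
Let $n$ be sufficiently large. If $\Sol(G)=1$, $|G|\ge n!/2$ and $\kR(G)\le\frac23p(n)$, then $G$ is an alternating group.
\end{proposition}

\begin{proof}
Apply Proposition \ref{key} with $k=p(n)$, so that $L\sim a\sqrt n$. Then $\sum\sqrt{t_i}\le(1+o(1))\sqrt n$, and $w\ge1$ by part (2). Let $t$ be the largest $t_i$. We have $t\le(1+o(1))n$ and
\[
(1-o(1))n\log n\le\log|G|\le\sqrt t\,\log t\sum_i\sqrt{t_i}+O(n).
\]
Hence $t\sim n$. By part (3), the socle of $G$ has a simple factor $A\cong\Al_t$. By Lemma \ref{first} it has only one, so $A\trianglelefteq G$.

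Suppose that $G\ne A$, and put $k'=\kR(G/A)$. The group $\bC_G(A)$ has trivial solvable radical and embeds in $G/A$ as a subgroup of index at most $2$. Therefore $|\Sol(G/A)|\le2$. Also $G/A$ has even order, so $k'\ge2$.

Using the map $G\to\Aut(A)=\Sy_t$, we see that at least $(p(t)-s(t))/2$ irreducible characters $\theta$ of $A$ extend to rational-valued characters $\widehat\theta$ of $G$. By Gallagher's theorem \cite[Corollary 6.17]{Is}, the products $\widehat\theta\beta$ with $\beta\in\Irr(G/A)$ real-valued are distinct and irreducible. Thus
\[
\tfrac23p(n)\ge\kR(G)\ge\bigl(\tfrac12-o(1)\bigr)k'p(t).
\]
As $k'\ge2$, this forces $t<n$. By \eqref{HR},
\[
\log(3k'/4)\le a(\sqrt n-\sqrt t)+o(1)\le a(n-t)/\sqrt n+o(1).
\]
Since $\log(3k'/4)\ge\frac12\log k'+\frac1{20}$ for $k'\ge2$, we get $\log k'\le2a(n-t)/\sqrt n$. Corollary \ref{order}, applied to $G/A$ with $k'+1$ in place of $k$, now gives
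\[
\log|G/A|=O\bigl((\log k')^2\log n\bigr)=O\Bigl(\frac{(n-t)^2}{n}\log n\Bigr)=o\bigl((n-t)\log n\bigr).
\]
This contradicts $|G/A|\ge n!/t!\ge t^{n-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume that $\Sol(G)=1$ and $|G|\ge n!/2$, and we must show that $G\cong\Al_n$. As $k\to\infty$, so does $n$. By \eqref{HR}, \eqref{alt} and the maximality of $n$,
\[
\kR(G)\le k<\kR(\Al_{n+1})\le\tfrac23p(n).
\]
By Proposition \ref{stable}, $G\cong\Al_t$ for some $t\ge n$. Since $\kR(\Al_t)\le k$, we have $t=n$. Finally, $\log k\sim a\sqrt n$, so
\[
\log(n!/2)\sim n\log n\sim\frac{2}{a^2}(\log k)^2\log\log k,
\]
and $2/a^2=3/\pi^2$.

The same proof applies when all classes are counted, because $\kR(G)\le k(G)$ and $k(\Al_{n+1})\sim p(n)/2$.
\end{proof}

\section{Proofs of Theorem \ref{thmB} and Corollary \ref{corC}}\label{ProofB}

We need the following case of a theorem of Seager \cite[Theorem 1]{Se}, in the formulation given in \cite[Section 2]{Ke}. Our reduction to semilinear groups is modeled on Keller's use of it there.

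\begin{theorem}[Seager]\label{Seager}
Let $H$ be a solvable group acting faithfully, irreducibly and primitively on a vector space $V$ of order $2^m$. Then either $H$ has at least $|V|^{1/37}$ orbits on $V$, or $V$ can be identified with $\bbF_{2^m}$ so that $H\le\GammaL_1(2^m)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (2) follows from part (1) applied to $\Sol(G)$, together with Corollary \ref{order} and the inequality $\kR(\Sol(G))\le k|G/\Sol(G)|$.

For (1), we may assume that $\OO_{2'}(G)=1$ and $G\ne1$. Put $k=\kR(G)\ge2$ and $H=G/\OO_2(G)$. We must show that $|H:\OO_{2'}(H)|\le k^{O(1)}$. The Fitting subgroup of $G$ is $\OO_2(G)$, so by Gasch\"utz's theorem $V=\OO_2(G)/\Phi(G)$ is a faithful completely reducible $\bbF_2H$-module. All elements of $V$ are real, so $H$ has at most $k$ orbits on $V$.

\smallskip
\textbf{Step 1}: \emph{Reduction to semilinear groups.} Write $V=V_1\oplus\dots\oplus V_r$, where $H$ permutes the $V_i$ and the stabilizer of $V_i$ induces on it a primitive irreducible group $H_i$. Let $|V_i|=2^{m_i}$, and let $o_i$ be the number of $H_i$-orbits on $V_i$.

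The group $H$ has at most $k$ set-orbits on $\{V_1,\dots,V_r\}$, so $r=O(\log k)$ by Theorem \ref{BP}. A solvable permutation group of degree $r$ has order at most $24^{(r-1)/3}$ \cite{Di}. Hence the kernel $K$ of this action has index $k^{O(1)}$ in $H$. Counting $K$-orbits on $V$ gives
\[
\prod_io_i\le k|H:K|\le k^{O(1)}.
\]

Let $I$ be the set of indices $i$ for which the second alternative of Theorem \ref{Seager} holds. For $i\notin I$, the P\'alfy--Wolf bound \cite[Theorem 3.5]{MW} gives $|H_i|\le|V_i|^{9/4}\le o_i^{84}$. Thus $M=\bC_K(\bigoplus_{i\notin I}V_i)$ is a normal subgroup of index $k^{O(1)}$ in $H$, and $M\le\prod_{i\in I}\GammaL_1(2^{m_i})$. Put $k_1=k|H:M|$. Then $\kR(M)\le k_1$, and $M$ has at most $k_1$ orbits on $V$.

The group $M$ is an extension of a group of odd order by an abelian group. So it has a normal $2$-complement, which lies in $\OO_{2'}(H)$, and an abelian Sylow $2$-subgroup $Q$. It remains to show that $|Q|\le k^{O(1)}$.

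\smallskip
\textbf{Step 2}: \emph{The order of $Q$.} Assume that $Q\ne1$. Let $E=\{y\in Q:y^2=1\}$, and let $J$ be the set of $i$ such that $E$ acts nontrivially on $V_i$. Then $Q$ is faithful on $\bigoplus_{i\in J}V_i$, so $|Q|\le\prod_{i\in J}m_i$. For each $i\in J$, at least half of the elements of $E$ act nontrivially on $V_i$. By averaging, there is $y\in E$ for which the set $J_1$ of indices $i$ with $y$ nontrivial on $V_i$ satisfies
\[
\sum_{i\in J}m_i\le2\sum_{i\in J_1}m_i.
\]

Let $\overline M$ be the group induced by $M$ on $U=\bigoplus_{i\in J_1}V_i$. Put
\[
Z=\prod_{i\in J_1}\bbF_{2^{m_i}}^\times,\qquad A=\overline M\cap Z,\qquad \mu=\prod_{i\in J_1}m_i.
\]
Then $|\overline M:A|\le\mu$ and $|Z|\le|U|\le k_1|\overline M|$, so $|Z:A|\le k_1\mu$.

For $i\in J_1$, conjugation by $y$ acts on $\bbF_{2^{m_i}}^\times$ as the field automorphism of order $2$. So $y$ inverts a subgroup $Z_0\le Z$ of order $\prod_{i\in J_1}(2^{m_i/2}+1)$. The subgroup $Z_0\cap A$ has at least $|Z_0|/(k_1\mu)$ elements. They are real in $\overline M$ and lie in classes of size at most $\mu$. Since $\kR(\overline M)\le k_1$, we obtain $|Z_0|\le k_1^2\mu^2$, and hence
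\[
\prod_{i\in J_1}\frac{2^{m_i/2}}{m_i^2}\le k_1^2.
\]
Now $m^2=O(2^{m/4})$ and $|J_1|\le r=O(\log k)$. It follows that $\sum_{i\in J_1}m_i=O(\log k)$, and so $\log|Q|\le\sum_{i\in J}m_i=O(\log k)$.
\end{proof}

The last proof is the argument of \cite{Py,Ke}, with Corollary \ref{order} as the new input.

\begin{proof}[Proof of Corollary \ref{corC}]
Let $k=k(G)$, $R=\Sol(G)$ and $\Phi=\Phi(R)$, and note that $k\ge3$. Keller \cite[Theorem B]{Ke} proved that there is a constant $\beta>0$ such that $k(Y)\ge|Y|^\beta$ for every solvable group $Y$ with $\Phi(Y)=1$. Hence $|R:\Phi|^\beta\le k(R)\le k|G:R|$, and Corollary \ref{order} gives
\[
\log|G:\Phi|=O((\log k)^2\log\log k).
\]

Take a chief series of $G$ through $\Phi$. Each factor $W$ below $\Phi$ is centralized by the nilpotent normal subgroup $\Phi$. If $G$ has $k_W$ orbits on the nontrivial elements of $W$, then
\[
|W|\le1+k_W|G:\Phi|\le(2|G:\Phi|)^{k_W}.
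\]
As $\sum_Wk_W<k$, we get $\log|G|=O(k(\log k)^2\log\log k)$. Either $k\ge\log|G|$, or $\log k\le\log\log|G|$, and in both cases the result follows.
\end{proof}

\end{document}
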